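\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{que}{Question}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
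\newcommand{\Kg}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lr}{\rightarrow}

\begin{document}
\title{Fields of Definition of Period Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rizov showed that the period morphism for K3 surfaces is defined over $\Q$. We extend this to families of smooth projective varieties with periods in a Shimura variety of abelian type. The period morphism descends to the ground field if the variation of Hodge structure is rigid, the base is geometrically connected and the level is neat. In degree two it descends whenever $h^{2,0}=1$ and the periods are not constant, and in that case the second cohomology of every fibre is an abelian motive. The main theorem of complex multiplication follows for these families.
\end{abstract}

\maketitle

\section*{Introduction}

Periods are defined by integration, so there is no evident reason for a period morphism to commute with automorphisms of $\C$. For abelian varieties it does, by the theorem of Shimura and Taniyama. In \cite{Ri} Rizov proves the same for K3 surfaces: the period morphism to the canonical model of the Shimura variety of $\SO(2,19)$ is defined over $\Q$. His proof goes through surfaces of Picard number $20$ and the construction of Shioda and Inose. It thus depends on the geometry of K3 surfaces and on the density of special points in their moduli space.

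Madapusi Pera \cite{MP} and Taelman \cite{Ta} refined this theorem, and similar ones are known for several other classes of varieties. Deligne had treated complete intersections of Hodge level one in \cite{De1}. Cubic fourfolds are treated in \cite{MP}, and hyperk\"ahler varieties with $b_2>3$ by Bindt \cite{Bi}; see also Andr\'e \cite{An1}. Achter \cite{Ac} deals with the occult period maps. For families with $h^{2,0}=1$ and non-constant periods Moonen \cite{Mo} proved the Tate and Mumford--Tate conjectures in degree two, by a case analysis of the endomorphism field and the monodromy. Building on his work, Hamacher, Yang and Zhao \cite{HYZ} descend period morphisms of such families under conditions on the monodromy.

Here we give criteria which involve only the variation of Hodge structure. Let $k\subset\C$ be a number field and let $f\colon\X\lr S$ be a smooth projective morphism of smooth $k$-varieties. Let $\V$ be the primitive part of $R^nf_*\Q(m)$, or a summand of $R^nf_*\Q(m)$ cut out by an algebraic correspondence. Suppose that $\V$ has a level $\Kg$-structure of type $(G,\Omega)$, for a Shimura datum $(G,\Omega)$ with reflex field $E$ (see Section \ref{PerMor}). Then there is a period morphism
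$$
 j_\Kg\colon S_\C\lr Sh_\Kg(G,\Omega)_\C .
$$
We call $\V$ \emph{rigid} if all its flat endomorphisms are of type $(0,0)$. If $\V\subset R^2f_*\Q(1)$, we say that $\V$ is \emph{spanned by divisors} if the divisor classes in its fibres span it under parallel transport.

\begin{thmA}
In each of the following cases $j_\Kg$ descends to a morphism $S\lr Sh_\Kg(G,\Omega)\otimes_Ek$, and so do the period morphisms at all deeper levels.
\begin{enumerate}
\item[(a)] The datum is of abelian type, $S$ is geometrically connected, $\Kg$ is neat and $\V$ is rigid. Here the inclusion $E\subset k$ is part of the conclusion.
\item[(b)] The datum is of abelian type, $E\subset k$, and $\V\subset R^2f_*\Q(1)$ is spanned by divisors. The last condition holds if the fibres have $h^{2,0}=1$ and $j_\Kg$ is non-constant on each component of $S_\C$.
\item[(c)] The datum is arbitrary, $E\subset k$, and the monodromy group of each component of $S_\C$ has trivial centralizer in $G$.
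\end{enumerate}
\end{thmA}

Rizov's theorem is a special case of (b), and also of (c). In (a) the degree $n$ is arbitrary. The period morphism need not be dominant, its image need not contain a special point, and no fibre is assumed to be related to an abelian variety. The argument for (b) also proves the following.

\begin{thmB}
Let $X$ be a smooth projective complex variety with $h^{2,0}(X)=1$. Suppose that $X$ is a fibre of a smooth projective family, over a smooth connected base, in which the Hodge structure on $H^2$ is not locally constant. Then $H^2(X)$ is an abelian motive in the sense of Andr\'e.
\end{thmB}

In particular the Kuga--Satake correspondence of $X$ and all Hodge classes in tensor powers of $H^2(X)$ are motivated. Motivic statements of this kind are proved under further hypotheses in \cite{An1} and \cite{Mo}.

The proofs have a common starting point. Conjugating the period morphism by $\sigma\in\Aut(\C/k)$ gives a second rational structure $\V^\sigma$ on $\V\otimes\A_f$, and we must show that $\V^\sigma=\V$. Case (c) is the easy one; it rests on a monodromy argument that goes back to Deligne. In case (b) both rational structures contain all divisor classes of all fibres. Jumps of the Picard number play a role in \cite{Mo} as well. The point here is that they suffice by themselves.

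Case (a) takes more work. After a reduction, the two rational structures differ by a central id\`ele $z(\sigma)$, which monodromy cannot detect. We show that it is rational by means of the $p$-adic Riemann--Hilbert correspondence of \cite{DLLZ} and Kisin's description of points modulo $p$ in \cite{Ki}.

We do not prove descent for every non-rigid variation. For $S=\Spec(k)$ that statement contains an open question of Mazur; see Section \ref{Final}.

\medskip
\noindent{\bf Notations and Conventions}

\medskip
\noindent{\bf General.} We write $\A_f$ for the finite ad\`eles of $\Q$ and $\bar\Q$ for the algebraic closure of $\Q$ in $\C$. For a rational Hodge structure $V$ of weight zero, $\Hdg(V)$ is its space of Hodge classes. Motives are those of \cite{An2}. An abelian motive is an object of the Tannakian category generated by abelian varieties. Hodge classes in abelian motives are motivated, by Th\'eor\`eme 0.6.2 in \cite{An2}.

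\medskip
\noindent{\bf Algebraic Groups.} A compact subgroup of $\GL(V\otimes\A_f)$ is called \emph{neat} if, for some prime $\ell$, the eigenvalues of the $\ell$-component of each element generate a torsion-free group. Principal congruence subgroups of level at least $3$ are neat. An element whose eigenvalues generate a torsion-free group generates a subgroup with connected Zariski closure. Reciprocity laws are normalized so that the canonical model for $\CSp(V)$ is the moduli space of abelian varieties with $V=H_1$.

\section{Hodge Structures of Families of Varieties}

\subsection{Geometric Variations}\label{GeomVar}
Let $f\colon\X\lr S$ be as above and fix a relatively ample line bundle.

\begin{dfn}
A \emph{geometric variation} on $S$ is the primitive part of $R^nf_*\Q(m)$, or the image of $R^nf_*\Q(m)$ under an idempotent induced by a relative algebraic correspondence defined over $k$.
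\end{dfn}

Such a $\V$ is a variation of Hodge structure of weight $w=n-2m$ on $S_\C$. It has an \'etale realization $\V_f$ with components $\V_\ell$ and a de Rham realization $\cV$, both defined on $S$. The Lefschetz decomposition gives a polarization $\psi$, whose \'etale realization $\V_f\otimes\V_f\lr\A_f(-w)$ is also defined on $S$.

Suppose that $S_\C$ is connected and let $V$ be a fibre of $\V$. We write $\Gamma\subset\GL(V)$ for the monodromy group, $H$ for the identity component of its Zariski closure, and
$$
 A=\End_\Gamma(V),\qquad \rho=(\rho_\ell)\colon\pi_1^{\rm et}(S)\lr\GL(V\otimes\A_f)
$$
for the algebra of flat endomorphisms and the \'etale monodromy. We will use the following standard facts.
\begin{enumerate}
\item[(G1)] The group $\Gamma$ acts semisimply. The flat homomorphisms between two polarizable variations form a Hodge structure, and evaluation at any point is a morphism of Hodge structures (the theorem of the fixed part).
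\item[(G2)] For almost all places $v$ of $k$, say over $p$, the family has good reduction, and $S$ has a normal crossings compactification with good reduction. For $\ell\ne p$ the sheaf $\V_\ell$ on the reduction $S_v$ is pure and has the same geometric monodromy as in characteristic zero. At each closed point of $S_v$ the characteristic polynomial of Frobenius is rational, independent of $\ell$, and equal to the crystalline one. See \cite{De3} and \cite{KM}.
\end{enumerate}

\subsection{Rigid Variations}
We keep $S_\C$ connected. By definition $\V$ is rigid if $A$ is of type $(0,0)$. For abelian schemes this is the condition $(*)$ of Faltings \cite{Fa}. It holds, for instance, if $\Gamma$ acts absolutely irreducibly.

Decompose the local system as
\begin{equation}\label{isotyp}
 \V_\C=\bigoplus_i\W_i\otimes M_i,
\end{equation}
with $\W_i$ irreducible and pairwise non-isomorphic. By Proposition 1.13 in \cite{De4} each $\W_i$ carries a polarizable complex variation, unique up to a shift. Once these are fixed, every polarizable variation on $\V_\C$ comes from gradings of the vector spaces $M_i$. So $\V$ is rigid if and only if each $M_i$ sits in a single degree.

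The \emph{grading operator} of a variation is the endomorphism acting as $p$ on the part of type $(p,q)$. The description just given has the following consequence.

\begin{lem}\label{Flat}
If $Y$ and $Y'$ are the grading operators of two polarizable variations on the same local system, then $Y-Y'$ is flat.\qed
\end{lem}

We say that $\V$ is \emph{of K3 type} if it is of type $\{(1,-1),(0,0),(-1,1)\}$ with $h^{1,-1}=1$.

\begin{lem}\label{K3rigid}
A variation of K3 type whose period map has rank at least two at some point is rigid.
\end{lem}
\begin{proof}
Suppose that some $M_i$ has at least two degrees. Then $\W_i\otimes M_i$ contains one of the lines $\V^{1,-1}$, $\V^{-1,1}$, and after complex conjugation we may assume that it contains the first. If $\W_i$ has a single degree, then it has rank one and $\V^{1,-1}$ is flat. Otherwise $\W_i$ and $M_i$ have exactly two degrees each. The tensor product of their top pieces is $\V^{1,-1}$ and that of their bottom pieces is $\V^{-1,1}$, so $\W_i$ has rank two. Then $\V^{1,-1}$ moves inside a flat plane. In both cases the period map has rank at most one.
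\end{proof}

\subsection{Variations Spanned by Divisors}
Let $\V\subset R^2f_*\Q(1)$. By the Lefschetz theorem on $(1,1)$-classes, $\Hdg(\V_s)$ consists of the rational divisor classes in $\V_s$. Thus $\V$ is spanned by divisors if and only if no proper local subsystem contains $\Hdg(\V_s)$ for all $s\in S(\C)$. This property is preserved by finite \'etale covers.

\begin{lem}\label{Span}
Let $S_\C$ be connected. Then $\V$ is spanned by divisors in each of the following cases:
\begin{enumerate}
\item[(i)] $\V$ is of K3 type and its period map is not constant;
\item[(ii)] $\V$ is irreducible as a variation and $\Hdg(\V_s)\ne0$ for some $s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This is the usual density argument of Green; compare \cite{Og}. Choose a disc in $S(\C)$ and a holomorphic generator $\omega(t)$ of $\V^{1,-1}$ on it such that $\omega'(0)\notin\C\omega(0)$. The $(0,0)$-component of $\omega'(0)$ is then non-zero. Hence there is a real vector $v_0$, of type $(0,0)$ at $t=0$, for which $\psi(v_0,\omega(t))$ has a simple zero at $0$. For every real $v$ near $v_0$ the function $\psi(v,\omega(t))$ still has a zero, and there $v$ is of type $(0,0)$. The rational vectors near $v_0$ span $V$.

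(ii) Let $0\neq v\in\Hdg(\V_s)$ and let $B\subset\End(\V_s)$ be the span of $\Gamma$. By (G1), $B$ is the commutant of $A$, so it is a Hodge substructure. Hence so is $Bv$. The orthogonal projector onto $Bv$ is flat and of type $(0,0)$ at $s$, and therefore everywhere. So $Bv$ defines a non-zero subvariation, which must be $\V$.
\end{proof}

\section{The Shimura Variety $Sh(G,\Omega)$}

\subsection{Modular Interpretation}\label{ModInt}
All our Shimura data $(G,\Omega)$ come with a faithful representation $V$ of a single weight $w$ and a bilinear form $\psi$ on $V$. We require that $G$ preserves $\psi$ up to a character $\nu$, and that for each $h\in\Omega$ one of $\pm\psi$ is a polarization. The real points of the centre of $G$ are then compact modulo scalars, and the Shimura variety at infinite level has
$$
 Sh(G,\Omega)(\C)=G(\Q)\backslash\Omega\times G(\A_f).
$$
To a point $y=[h,g]$ we attach the rational subspace
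$$
 V_y=g^{-1}V\subset V\otimes\A_f,
$$
with the Hodge structure transported from $h$. The subspace together with its Hodge structure determines $y$, because $\GL(V)\cap G(\A_f)=G(\Q)$. We have $V_{yg}=g^{-1}V_y$.

Recall that $(G,\Omega)$ is \emph{of abelian type} if there are a datum $(G',\Omega')$ of Hodge type and an isogeny $G'^{\rm der}\lr G^{\rm der}$ which identifies the adjoint data. A subdatum of a datum of abelian type is again of abelian type: take the connected preimage in $G'$ of its image in $G^{\rm ad}$. For $V$ of K3 type and of dimension at least $3$, the datum $(\SO(V),\Omega^\pm)$ is of abelian type with reflex field $\Q$.

\subsection{The Period Morphism}\label{PerMor}
Let $\Kg\subset G(\A_f)$ be a compact open subgroup.

\begin{dfn}
A \emph{level $\Kg$-structure of type $(G,\Omega)$} on $\V$ is a $\Kg$-torsor $S_\infty\lr S$, defined over $k$, of isomorphisms $\alpha\colon V\otimes\A_f\lr\V_f$, with the following property. For each $(s,\alpha)\in S_\infty(\C)$ there is a similitude $a\colon\V_s\lr V$ such that $ah_sa^{-1}\in\Omega$ and $a\alpha\in G(\A_f)$.
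\end{dfn}

We put
$$
 j(s,\alpha)=[ah_sa^{-1},a\alpha],\qquad\text{so that}\qquad V_{j(s,\alpha)}=\alpha^{-1}(\V_s).
$$
This map is $\Kg$-equivariant. At each finite level it is holomorphic, and hence algebraic by Borel's theorem. At level $\Kg$ it is the morphism $j_\Kg$ of the introduction.

For $E\subset k$ we say that \emph{$j$ is defined over $k$} if it commutes with $\Aut(\C/k)$. This is the conclusion of Theorem A. For neat $\Kg$ it says that $j_\Kg$ descends to $k$ and pulls the canonical $\Kg$-torsor back to $S_\infty$. In particular the canonical $\ell$-adic sheaves pull back to the $\V_\ell$.

If $S_\C$ is connected we fix a base point $(s,\alpha)$ and identify $\V_s$ with $V$ by a marking $a$. After a translation by $G(\A_f)$, which conjugates $\Kg$, we may assume that $a\alpha=1$. Then $\Gamma\subset G(\Q)$, and $\rho$ takes values in $\Kg$.

\subsection{The Canonical Model}\label{CanMod}
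We list the properties of canonical models that we need. The first two hold for every datum.

\smallskip
\noindent{\bf (S1) Polarizations.} For $y=[h,g]$ let $e(y)\in\A_f^\times/\Q_{>0}$ be the class of $\pm\nu(g)$, with the sign for which $\pm\psi$ polarizes $h$. Then $e(y)\psi$ is a rational polarization of $V_y$. By the reciprocity law for connected components (Section 2.6 of \cite{De2}), $\Aut(\C/E)$ acts on $e(y)$ as it acts on $\A_f(-w)$.

\smallskip
\noindent{\bf (S2) The $p$-adic Riemann--Hilbert correspondence.} Fix an isomorphism $\iota\colon\bar\Q_p\lr\C$. For a smooth variety $T$ over a number field $F\subset\C$ there is a tensor functor $D_\iota$ from de Rham $\bar\Q_p$-local systems on $T$ to filtered regular connections on $T_\C$. It commutes with pull-back. Its graded pieces are vector bundles, whose ranks are the Hodge--Tate numbers at the embedding $\iota^{-1}|_F$. For a geometric variation $D_\iota(\V_p)=\cV_\C$. The canonical local system on a Shimura variety attached to a representation $\xi$ of $G_{\bar\Q_p}$ is de Rham, and $D_\iota$ takes it to the filtered connection of the variation attached to $\iota\xi$. See \cite{LZ}, and Theorems 1.1 and 1.2 and Section 4.1 in \cite{DLLZ}.

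\smallskip
For the other two properties let $(G,\Omega)$ be of abelian type.

\smallskip
\noindent{\bf (S3) Abelian motives.} Each $V_y$ is the Betti realization of an abelian motive $M_y$. For $\sigma\in\Aut(\C/E)$ there is an isomorphism $\sigma M_y\cong M_{\sigma y}$ which respects the identifications of the \'etale realizations with $V\otimes\A_f$. See Section 3 of \cite{Mi}. If $w=0$, it follows that
$$
 \Hdg(V_{\sigma y})=\Hdg(V_y)\quad\text{inside }V\otimes\A_f.
$$

\smallskip
\noindent{\bf (S4) Points modulo $p$.} For neat $\Kg$ there is a model of $Sh_\Kg(G,\Omega)$ over some $\mathcal O_E[1/N]$ whose localizations are the integral canonical models \cite{Lo}. We take $N$ even and such that $\Kg=\Kg_p\Kg^p$, with $\Kg_p$ hyperspecial, for $p\nmid N$. Let $\mathcal S_{\Kg_p}$ be the pro-\'etale tower of prime-to-$p$ levels at a place over $p$, and let $\Phi$ be the Frobenius at that place.

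\begin{prp}[Kisin]\label{Kisin}
Let $y\in\mathcal S_{\Kg_p}(\bar\F_p)$ and $g\in G(\A_f^p)$ satisfy $\Phi^ry=yg$ for some $r\ne0$. Then for every regular class function $c$ on $G$ defined over $\Q$, the number $c(g_\ell)$ is rational and independent of $\ell\ne p$.
\end{prp}
\begin{proof}
Theorem (0.3) of \cite{Ki} describes $\mathcal S_{\Kg_p}(\bar\F_p)$, with the actions of $\Phi$ and $G(\A_f^p)$, as a disjoint union of sets
$$
 \varprojlim_{\Kg^p}\ I_\phi(\Q)\backslash X_p(\phi)\times X^p(\phi)/\Kg^p .
$$
Here $\Phi$ acts on $X_p(\phi)$ only, and $X^p(\phi)$ is a $G(\A_f^p)$-torsor. The group $I_\phi(\Q)$ consists of elements of $G(\bar\Q)$ whose conjugacy classes are defined over $\Q$. It acts in the natural way, up to conjugation by an element of $I_\phi^{\rm ad}(\A_f)$. By our assumption on the centre the stabilizers at finite level are finite, so the limit is $I_\phi(\Q)\backslash X_p(\phi)\times X^p(\phi)$. The relation $\Phi^ry=yg$ thus gives one element of $I_\phi(\Q)$ which is conjugate to $g_\ell$ over $\bar\Q_\ell$ for every $\ell\ne p$.
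\end{proof}

\section{The Field of Definition of the Period Morphism}

We treat cases (c) and (b) of Theorem A in Sections \ref{Conj} and \ref{DegTwo}. Sections \ref{FlatEnd}--\ref{ProofA} contain the proof of (a), and Section \ref{CM} the applications.

\subsection{The Conjugate Variation}\label{Conj}
Assume that $E\subset k$. For $\sigma\in\Aut(\C/k)$ put $j^\sigma=\sigma\circ j\circ\sigma^{-1}$. This is again $\Kg$-equivariant and algebraic at each finite level. Therefore
$$
 \V^\sigma_s=\alpha\bigl(V_{j^\sigma(s,\alpha)}\bigr)\subset\V_s\otimes\A_f
$$
does not depend on $\alpha$, and these subspaces form a polarizable variation $\V^\sigma$ on $S_\C$ with $\V^\sigma\otimes\A_f=\V\otimes\A_f$. By Section \ref{ModInt} we have $j^\sigma=j$ if and only if $\V^\sigma$ and $\V$ are the same local subsystem with the same Hodge structure.

\begin{proof}[Proof of Theorem A(c)]
We work on one component of $S_\C$. The fibre of $\V^\sigma$ at the base point is $gV$ for some $g\in G(\A_f)$. It is stable under $\Gamma$, so $g^{-1}\Gamma g\subset G(\Q)$. The equations
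$$
 x^{-1}\gamma x=g^{-1}\gamma g\qquad(\gamma\in\Gamma)
$$
define a $\Q$-subscheme of $G$. It is a torsor under the centralizer of $\Gamma$, hence a single rational point. So $g\in G(\Q)$, and $\V^\sigma=\V$ as local systems. By Lemma \ref{Flat} the two grading operators differ by a $\Gamma$-invariant element of ${\rm Lie}(G)_\C$, which is zero.
\end{proof}

\subsection{Cohomology of Degree Two}\label{DegTwo}

\begin{proof}[Proof of Theorem A(b)]
Conjugation by $\sigma$ identifies the divisor classes of $\X_s$ with those of $\X_{\sigma s}$. Hence $\Hdg(V_{j(\sigma x)})=\Hdg(V_{j(x)})$ for all $x\in S_\infty(\C)$. Together with (S3) this gives $\Hdg(V_{j^\sigma(x)})=\Hdg(V_{j(x)})$, that is,
$$
 \Hdg(\V^\sigma_s)=\Hdg(\V_s)\qquad\text{for all }s\in S(\C).
$$
Since $\V$ is spanned by divisors, $\V\subset\V^\sigma$ as local systems. The ranks agree, so they are equal.

On a given component choose finitely many points $s_i$ and classes $v_i\in\Hdg(\V_{s_i})$ whose parallel transports span $\V$. Let $N$ be the Hodge structure of flat homomorphisms $\V^\sigma\lr\V$. The map
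$$
 N\lr\bigoplus_i\V_{s_i},\qquad u\mapsto(u(v_i))_i
$$
is injective. It is a morphism of Hodge structures, because the $v_i$ are Hodge classes for $\V^\sigma$. It sends the identity to a Hodge class, so the identity is of type $(0,0)$. Thus $j^\sigma=j$. The last sentence of (b) is Lemma \ref{Span}(i).
\end{proof}

The same evaluation map can be formed with motives. In the next statement the ground field is $\C$.

\begin{thm}\label{Motive}
Let $\V\subset R^2f_*\Q(1)$ be a geometric variation on a smooth connected complex variety $S$, with periods in a Shimura variety of abelian type. If $\V$ is spanned by divisors, then the motive $\V_s$ is abelian for every $s\in S$.
\end{thm}
\begin{proof}
{\bf Step 1.} After passing to a finite \'etale cover of $S$, there is an abelian scheme $b\colon\mathcal B\lr S$ such that $\V$ is isomorphic to a subvariation $\W$ of a sum of variations $R^{2i}b_*\Q(i)$.

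For K3 type this is the relative Kuga--Satake construction. In general, take $G'$ as in Section \ref{ModInt} and let $G''$ be the identity component of $G'\times_{G^{\rm ad}}G$. Its derived group is $G'^{\rm der}$, so $G''\lr G'\times G''^{\rm ab}$ is injective. A subgroup of finite index in $\Gamma$ lifts to an arithmetic subgroup of $G'^{\rm der}$, and on the corresponding cover the symplectic representation of $G'$ gives an abelian scheme. Representations of the torus $G''^{\rm ab}$ give constant polarizable Hodge structures of CM type, and these occur in the twisted cohomology of CM abelian varieties. Since $V$ is a summand of a tensor construction on representations of these two kinds, the claim follows.

\smallskip
\noindent{\bf Step 2.} Let $u\colon\W\lr\V$ be an isomorphism of variations. Each $\W_s$ is an abelian motive, so it suffices to show that $u_s$ is motivated.

Let $N$ be the space of flat homomorphisms $\W\lr\V$. It underlies a submotive of $\Hom(\W_s,\V_s)$ which is independent of $s$. This is the argument of Andr\'e's deformation principle (Section 5 of \cite{An2}). Namely, the monodromy invariants in the cohomology of $\mathcal B_s\times\X_s$ form the quotient of the motive of a smooth compactification of $\mathcal B\times_S\X$ by a submotive which does not depend on $s$. The projectors defining $\W$ and $\V$ are flat and motivated, and they cut out $N$.

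Choose $s_i$ and $v_i$ as in the preceding proof. The classes $u^{-1}(v_i)$ are Hodge classes in abelian motives, so they are motivated. Evaluation at them is therefore a morphism of motives $N\lr\bigoplus_i\V_{s_i}$, and it is injective. It sends $u$ to the tuple of divisor classes $(v_i)$. Hence $u$ is fixed by the motivic Galois group, which means that it is motivated.
\end{proof}

\begin{proof}[Proof of Theorem B]
The motive $H^2(X)(1)$ is the sum of its primitive part and a trivial motive. After a finite \'etale cover the primitive part of the family has periods in a Shimura variety for $(\SO(V),\Omega^\pm)$. Now apply Lemma \ref{Span}(i) and Theorem \ref{Motive}.
\end{proof}

\subsection{The Galois Action on Flat Endomorphisms}\label{FlatEnd}
The flat endomorphisms of a rigid variation are Hodge classes, but they are not known to be algebraic. We show that they are Galois invariant by adapting an argument of Kisin and Wortmann \cite{KW}.

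\begin{prp}\label{Artin}
Suppose that $S$ is geometrically connected, that $\V$ is rigid and that the image of $\rho$ is neat. Then for every $\ell$ the image of $\rho_\ell$ commutes with $A$ and has connected Zariski closure.
\end{prp}
\begin{proof}
Let $\ell_0$ be a prime at which the image is neat. By (G2), the eigenvalues of Frobenius at a closed point of large residue characteristic are the same for $\ell$ and for $\ell_0$. They therefore generate a torsion-free group, and this Frobenius lies in the identity component of the Zariski closure of the image of $\rho_\ell$. By Chebotarev's theorem that closure is connected.

The action on $A\otimes\Q_\ell$ factors through $\Gal(\bar\Q/k)$. Let $v\mid p$ be a place with $p$ large and residue field $\F_q$, and put $d=\dim S$. On $S_v$ we have the sheaves $\End(\V_\ell)$ for $\ell\neq p$, and the overconvergent $F$-isocrystal given by $\End(\cV)$ (see \cite{Be}). They are pure of weight zero and have the same $L$-function, which lies in $\Q(t)$. By the trace formula and the weight estimates (\cite{De3}, \cite{EL}, \cite{Ke}), the reciprocal zeros and poles of absolute value $q^d$ come exactly from $H^{2d}_c$. Up to a twist, this group is dual to the space of geometric invariants. So the characteristic polynomial $P_v$ of Frobenius on the invariants is the same in all these realizations. It has rational coefficients and degree $\dim A$, and its roots have absolute value $1$. Its coefficients are integral at each $\ell\ne p$.

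Let $A_{\rm dR}$ be the space of horizontal sections of $\End(\cV)$ over $k$. By comparing dimensions, $A_{\rm dR}\otimes k_v$ is the whole space of horizontal sections of the isocrystal. Choose a point $x\in S(k_v)$ with good reduction; one exists since $p$ is large. Both $A\otimes\Q_p$ and $A_{\rm dR}$ are obtained by restricting the cohomology of a smooth compactification of $\X\times_S\X$ to $\X_x\times\X_x$ and projecting. So they correspond under the crystalline comparison for $\X_x\times\X_x$. By rigidity the Hodge filtration of $A_{\rm dR}$ is concentrated in degree zero. Weak admissibility then forces all slopes to be zero, and $P_v$ is integral at $p$ as well.

By Kronecker's theorem the roots of $P_v$ are roots of unity. They are ratios of eigenvalues of an element in the image of $\rho_{\ell_0}$, so they equal $1$. By Chebotarev's theorem $\Gal(\bar\Q/k)$ acts unipotently on each $A\otimes\Q_\ell$. The de Rham comparison shows, as above, that this representation has Hodge--Tate weights zero. So the inertia groups over $\ell$ act through finite groups, and hence trivially. A non-trivial compact unipotent $\ell$-adic group has a quotient $\Z_\ell$. This would give an everywhere unramified $\Z_\ell$-extension of $k$, which does not exist.
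\end{proof}

\subsection{The Central Defect}\label{Defect}
The following result is the main step. The level need not be neat here.

\begin{thm}\label{Core}
Let $(G,\Omega)$ be of abelian type, let $E\subset k$, and let $S$ be geometrically connected. If $\End_H(V)=\End_G(V)$, then $j$ is defined over $k$.
\end{thm}
\begin{proof}
Both algebras equal $A$, and the centralizer of $H$ in $G$ is the centre of $G$. Let $Z$ be the centre of $A$. The polarization induces a positive involution $z\mapsto\bar z$ of $Z$, so $Z$ is a product of totally real fields and CM fields. Let $Z^1$ be the algebraic group over $\Q$ defined by $z\bar z=1$.

\smallskip
\noindent{\bf Step 1.} {\it For each $\sigma\in\Aut(\C/k)$ there is a class $z(\sigma)\in Z^1(\A_f)/Z^1(\Q)$ such that $\V^\sigma=z(\sigma)^{-1}\V$ as variations.}

The fibre of $\V^\sigma$ is $gV$ with $g\in G(\A_f)$. It is stable under $\Gamma$ and under $A$. We have
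$$
 \Hom_{\Gamma,A}(V,gV)\otimes\A_f=\End_{\Gamma,A}(V\otimes\A_f)=Z\otimes\A_f .
$$
So $\Hom_{\Gamma,A}(V,gV)$ is free of rank one over $Z$, and a generator is a unit $u$ of $Z\otimes\A_f$ with $u\V=\V^\sigma$.

Transport the Hodge structure of $\V^\sigma$ to $\V$ by $u$, and let $Y'$ be its grading operator. Let $Y$ be that of $\V$. The difference $Y-Y'$ is flat by Lemma \ref{Flat} and commutes with $A$, so it lies in $Z\otimes\C$. Both structures come from $\Omega$ and $u$ is $Z$-linear, so $\tr(aY)=\tr(aY')$ for all $a\in Z$. Hence $Y=Y'$, and $u$ is an isomorphism of variations.

Since $\psi\colon\V_f\otimes\V_f\lr\A_f(-w)$ is defined over $k$, property (S1) gives $e\circ j^\sigma=e\circ j$. So $\psi$ restricts to a rational polarization of $\V^\sigma$. Thus $\psi(u\bar u\,\cdot,\cdot)$ is a polarization of $V$, and $u\bar u$ is a totally positive element of $Z$. In a CM factor it is everywhere a local norm, and in a totally real factor it is everywhere a local square. Hence $u\bar u=b\bar b$ for some $b\in Z^\times$. We put $z(\sigma)=bu^{-1}$. It is unique modulo $Z^1(\Q)$.

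To view $z(\sigma)$ as a Hecke operator we enlarge $G$. Let $U$ be the torus defined by $z\bar z=1$ in the CM algebra $Z\otimes\Q(i)$, and put
$$
 G_1=G\cdot U\subset\GL\bigl(V\otimes\Q(i)\bigr).
$$
This group has the same derived group as $G$, and it defines a datum $(G_1,\Omega_1)$ of abelian type as in Section \ref{ModInt}. As maps to $Sh(G_1,\Omega_1)$ we have
\begin{equation}\label{defect}
 j^\sigma=j\cdot z(\sigma).
\end{equation}
Hecke operators commute with $\Aut(\C/k)$, so $z$ is a homomorphism. We have to show that it is trivial.

\smallskip
\noindent{\bf Step 2.} {\it There are a finite extension $k'$ of $k$ and a continuous character $\chi\colon\Gal(\bar\Q/k')\lr(Z\otimes\A_f)^\times$ with $z(\sigma)\equiv\chi(\sigma)$ modulo $Z^\times$ for $\sigma\in\Aut(\C/k')$.}

Choose a neat compact open subgroup $\Kg_1\subset G_1(\A_f)$. Put $\Kg'=\Kg\cap\Kg_1$ and $S'=S_\infty/\Kg'$. On a component of $S'_\C$ the morphism $j^\sigma_{\Kg'}$ is given by a homomorphism from the fundamental group to $G(\Q)$, an element of $G(\A_f)/\Kg'$, and an equivariant map from the universal cover to $\Omega$. There are only countably many choices for the first two. They determine the third: by Lemma \ref{Flat} two candidate grading operators differ by a central element of ${\rm Lie}(G)_\C$, and they are conjugate, so they are equal. Thus $j_{\Kg'}$ has countably many conjugates, and it is defined over a number field $k'$. We enlarge $k'$ so that a chosen component $S^\circ$ of $S'_\C$ is defined over it.

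On $S^\circ$ we now have two $\Kg'$-torsors over $k'$, namely $S_\infty$ and the pull-back of the canonical one. The map $j$ identifies them over $\C$. So their monodromy homomorphisms agree on the geometric fundamental group, and their ratio centralizes $H$. It is therefore a continuous character $\chi$ of $\Gal(\bar\Q/k')$ with values in the centre of $G(\A_f)$, and $j^\sigma=j\cdot\chi(\sigma)$. This proves the claim. In particular $z$ factors through $\Gal(\bar\Q/k)$.

\smallskip
\noindent{\bf Step 3.} {\it Each component $\chi_p$ has finite order.}

Fix $\iota\colon\bar\Q_p\lr\C$, and use subscripts $\tau\colon Z\lr\C$ for eigenspaces. On $S^\circ$ the sheaf $\V_{p,\tau}$ is the pull-back of the canonical sheaf attached to $V_\tau$, twisted by $\chi_{p,\tau}^{-1}$. Both sheaves are de Rham, so $\chi_{p,\tau}$ is de Rham. Applying $D_\iota$ and using (S2), we obtain an isomorphism of filtered connections
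$$
 \bigoplus_\tau\cV_\tau\cong\bigoplus_\tau\cV_\tau\langle n_\tau\rangle ,
$$
where $\langle n_\tau\rangle$ shifts the filtration by the Hodge--Tate weight of $\chi_{p,\tau}^{-1}$ at $\iota^{-1}|_{k'}$. Since $Z$ is the centre of $\End_H(V)$, the $\cV_\tau$ are the isotypic components of the connection. The isomorphism preserves each of them, so all $n_\tau$ are zero.

Letting $\iota$ vary, we see that all Hodge--Tate weights of $\chi_p$ vanish. So $\chi_p$ has finite image on the inertia groups over $p$. By class field theory it has finite order.

\smallskip
\noindent{\bf Step 4.} {\it Let $p$ be large, and let $\sigma\in\Gal(\bar\Q/k)$ be a geometric Frobenius at a place $\bar v$ of $\bar\Q$ over $p$. Then the prime-to-$p$ part of $z(\sigma)$ lies in $Z^\times$.}

Let $v$ be the place of $k$ under $\bar v$, with residue field $\F_q$. Norm one tori of CM fields satisfy weak approximation. We may therefore represent $z(\sigma)$ by an element $z\in Z^1(\A_f)$ whose $p$-component lies in the hyperspecial group $\Kg_{1,p}$.

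Since $p$ is large, the morphism $S'_{k'}\lr Sh_{\Kg_1}(G_1,\Omega_1)$ extends to the models at $\bar v$. The prime-to-$p$ towers over these models are pro-finite \'etale, so $j$ extends to them. The identity \eqref{defect} then holds on the special fibres too.

Let $x\in S_v(\F_{q^r})$ and lift it to a point $\tilde x$ of the tower. Then $\sigma^r\tilde x=\tilde xF_x$, where $F_x\in\Kg^p$ gives the action of Frobenius on the stalk of $\V_f$ at $x$. By \eqref{defect},
$$
 \sigma^rj(\tilde x)=j(\sigma^r\tilde x)\,z^r=j(\tilde x)\,F_xz^r .
$$
We apply Proposition \ref{Kisin} to $G_1$ and the class functions $g\mapsto\tr(ag)$ with $a\in Z$. It shows that $\tr(aF_xz^r\mid V\otimes\Q_\ell)$ is rational and independent of $\ell\ne p$. By (G2) the same holds for $\tr(F_x^{-1}\mid V\otimes\Q_\ell)$.

Choose $\ell\neq p$ and an isomorphism $\iota\colon\bar\Q_\ell\lr\C$, and put $\zeta=\iota(z_\ell)\in Z\otimes\C$. Let $e_\tau\in Z\otimes\C$ be the idempotent of $\tau$. The complex numbers
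$$
 \Sigma_r=\sum_{x\in S_v(\F_{q^r})}\tr(e_\tau F_xz^r)\,\tr(F_x^{-1})
 =\tau(\zeta)^r\sum_{x\in S_v(\F_{q^r})}\tr\bigl(F_x\mid V_\tau\otimes V^\vee\bigr)
$$
do not depend on $(\ell,\iota)$. The sheaf $\V_{\ell,\tau}\otimes\V_\ell^\vee$ is pure of weight zero and geometrically semisimple. Its geometric invariants form the space $e_\tau(A\otimes\C)$, of some dimension $c>0$. Frobenius acts trivially on this space, because $A=\End_G(V)$. The trace formula and \cite{De3} give
$$
 \Sigma_r=\tau(\zeta)^rq^{r\dim S}\bigl(c+O(q^{-r/2})\bigr).
$$
Hence $\tau(\zeta)=q^{-\dim S}\lim_r\Sigma_{r+1}/\Sigma_r$, and $\zeta$ is independent of $(\ell,\iota)$. Composing $\iota$ with automorphisms of $\C$ shows that $\zeta$ is fixed by $\Aut(\C)$. So $\zeta\in Z$, and $z_\ell=\zeta$ for all $\ell\ne p$.

\smallskip
\noindent{\bf Step 5.} By Step 3 we may enlarge $k'$ so that it is Galois over $k$ and $\chi_{2}=1$. By Step 4 the value of $\chi$ at almost every Frobenius of $k'$ is rational away from the residue characteristic. Its $2$-component is $1$, so all these components are $1$. Chebotarev's theorem gives $\chi_\ell=1$ for every $\ell$. Hence $z$ factors through $\Gal(k'/k)$.

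Every element $\sigma$ of this group is a Frobenius at places over two different large primes $p$ and $p'$. By Step 4 a representative of $z(\sigma)$ agrees with an element of $Z$ away from $p$, and with an element of $Z$ away from $p'$. These two elements are equal, so $z(\sigma)$ is trivial.
\end{proof}

\subsection{Proof of Theorem A(a)}\label{ProofA}
Let $G_0$ be the identity component of the centralizer of $A$ in $G$. Since $\V$ is rigid, the Hodge structures of the fibres, transported to $V$, factor through $G_{0,\R}$. By connectedness they lie in one $G_0(\R)$-conjugacy class $\Omega_0$. The group $G_0$ is reductive, because it is stable under transposition for the positive definite form given by $\psi$ and the Weil operator.

By Proposition \ref{Artin} the homomorphism $\rho$ takes values in $\Kg_0=\Kg\cap G_0(\A_f)$. As $\Kg$ is neat, $\Gamma\subset H\subset G_0$. Therefore
$$
 \End_H(V)=A=\End_{G_0}(V).
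$$

We check that $(G_0,\Omega_0)$ is a Shimura datum. The only axiom not inherited from $(G,\Omega)$ is the absence of a $\Q$-simple factor of $G_0^{\rm ad}$ on which $\Omega_0$ is trivial. Such a factor would be compact over $\R$. The image of $\Gamma$ in it would be finite, and so trivial since $H$ is connected. The corresponding normal subgroup of $G_0^{\rm der}$ would then lie in $A$ and commute with $A$. This is impossible for a non-trivial semisimple group.

So $\V$ has a level $\Kg_0$-structure of type $(G_0,\Omega_0)$, and this datum is of abelian type. Let $E_0$ be its reflex field and $j_0$ its period morphism. By Theorem \ref{Core}, $j_0$ is defined over $kE_0$.

It remains to show that $E_0\subset k$. Let $\mu$ be a Hodge cocharacter of $\Omega_0$. Take $\iota\colon\bar\Q_p\lr\C$ and $\gamma\in\Aut(\C/k)$. For a representation $\xi$ of $G_{0,\bar\Q_p}$ the local system $\xi\circ\rho_p$ on $S$ is de Rham, being a summand of a tensor construction on $\V_p$. Since $S$ is geometrically connected, its Hodge--Tate numbers depend only on the embedding $k\lr\bar\Q_p$. This embedding is the same for $\iota$ and for $\gamma\iota$. Over $kE_0$ the local system is the pull-back of the canonical one. By (S2), the cocharacters $\iota^{-1}\mu$ and $\iota^{-1}\gamma^{-1}\mu$ therefore have the same weights in every $\xi$. So they are conjugate, and $\gamma$ fixes $E_0$.

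We conclude that $E\subset E_0\subset k$. The morphism $Sh(G_0,\Omega_0)\lr Sh(G,\Omega)$ is defined over $E_0$, and its composite with $j_0$ is $j$.\qed

\subsection{Complex Multiplication and Other Consequences}\label{CM}
Let $s\in S(\C)$ be a point at which the Mumford--Tate group $T$ of $\V_s$ is a torus. Let $E(s)$ be its reflex field and $r_s\colon\A_{E(s)}^\times\lr T(\A_f)$ its reciprocity homomorphism. For $\sigma\in\Aut(\C)$ we write $\sigma_f$ for the map induced by $\sigma$ on \'etale cohomology.

\begin{cor}[Complex multiplication]
Suppose that one of the cases of Theorem A holds. Let $\sigma\in\Aut(\C/kE(s))$, and let $t$ be an id\`ele with ${\rm art}_{E(s)}(t)=\sigma|_{E(s)^{\rm ab}}$. Then there is a unique isomorphism of rational Hodge structures $\eta\colon\V_s\lr\V_{\sigma s}$ such that
$$
 \eta\bigl(r_s(t)v\bigr)=\sigma_f(v)\qquad\text{for all }v\in\V_s\otimes\A_f .
$$
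If $j_\Kg$ is injective, then $s$ is defined over $k\cdot E(s)^{\rm ab}$.
\end{cor}
\begin{proof}
By the definition of the canonical model,
$$
 j(\sigma s,\sigma_f\alpha)=\sigma j(s,\alpha)=[ah_sa^{-1},\,a\,r_s(t)\,\alpha].
$$
By Section \ref{ModInt} this says that $\sigma_f\circ r_s(t)^{-1}$ carries the Hodge structure $\V_s$ onto $\V_{\sigma s}$. That map is $\eta$. The last assertion holds because the special point $j_\Kg(s)$ is defined over $E(s)^{\rm ab}$.
\end{proof}

For a variety $X$ as in Theorem B whose $H^2$ has commutative Mumford--Tate group, the isomorphism $\eta$ exists for every $\sigma$ fixing the reflex field, whatever the field of definition of the family. This follows from Theorem B and (S3), applied to that torus.

\begin{cor}
Let $S$ be geometrically connected and let $\V$ be a geometric variation of K3 type, in cohomology of any degree, with a neat level structure of type $(\SO(V),\Omega^\pm)$. If the image of $j_\Kg$ has dimension at least two, then $j$ is defined over $k$.
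\end{cor}
\begin{proof}
Combine Lemma \ref{K3rigid} and Theorem A(a).
\end{proof}

\begin{cor}\label{Jac}
Let $S$ be geometrically connected and suppose that $\V=R^{2m-1}f_*\Q(m)$ is of type $\{(-1,0),(0,-1)\}$. Let $L$ be $R^{2m-1}f_*\hat\Z(m)$ modulo torsion. Assume either that $\End_H(V)=\Q$, or that $\V$ is rigid and $L/NL$ is constant on $S$ for some $N\geq3$. Then the family of intermediate Jacobians descends to an abelian scheme over $S$ with Tate module $L$.
\end{cor}
\begin{proof}
Take $G=\CSp(V)$. Let $\Kg$ be the stabilizer of $L$ in the first case, and its subgroup of level $N$ in the second. By Theorem \ref{Core} or Theorem A(a), $j$ is defined over $k$. The universal abelian scheme pulls back to a $\Kg$-equivariant polarized abelian scheme on $S_\infty$, which descends to $S$.
\end{proof}

\subsection{Final Comments}\label{Final}
{\bf (A) Non-rigid variations.} The statement one would most like has no condition on the variation.

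\begin{que}
Is the period morphism of every geometric variation with a level structure defined over the ground field?
\end{que}

We have not settled this. For $S=\Spec(k)$ and $G=\CSp(V)$ it asserts that an intermediate Jacobian of Hodge level one has a model over $k$ with the expected Tate module. That would answer Mazur's question on phantom abelian varieties. Achter, Casalaina-Martin and Vial \cite{ACV} answer it when the cohomology has maximal geometric coniveau. Corollary \ref{Jac} answers it for the fibres of the families considered there, with no assumption on algebraic cycles. Excluding constant summands would not remove the difficulty, since a constant Hodge structure can be tensored with the $H^1$ of a varying elliptic curve.

\medskip
\noindent{\bf (B) Other Shimura varieties.} In the proof of Theorem A(a) the hypothesis of abelian type is used only through (S4), in Step 4 of Theorem \ref{Core}. Without it, Steps 1--3 still show that for each $\ell$ the sheaf $\V_\ell$ agrees with the canonical one on a finite \'etale cover of $S$. Case (a) would hold for all Shimura data if (S4) did. Results of this kind for adjoint groups are due to Klevdal and Patrikis \cite{KP}, but Step 4 needs them for groups with a centre.

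\end{document}
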